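# A sharp finite-time second law for interacting quantum pumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An arbitrary quantum device is coupled for a time $\tau$ to $N$ infinite ballistic channels. We prove an exact inequality relating the heat, charge and entropy that it delivers. The inequality holds for all interactions, speeds and temperatures, and it is asymptotically attained. In particular, the least heat with which a cyclic machine can erase one bit is

$$k_BT\ln2+\frac{3(\ln 2)^2}{\pi N}\,\frac{\hbar}{\tau}+o(1/\tau),$$

and the first two terms are a lower bound for every $\tau$. We also find the maximal power of a heat engine and its maximal efficiency at each power. Finally, we show that optimal pumps at zero temperature are quantized and noiseless even with interactions.

## 1. Introduction

Avron, Elgart, Graf and Sadun [1] asked how little a quantum pump can dissipate, and which pumps dissipate least. We study these questions for pumps that interact, run at any speed, and move entropy as well as charge. We set $\hbar=k_B=e=1$.

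### Previous results

* **Charge.** A stationary source or a noninteracting adiabatic pump that sends a current $\dot q$ into a cold channel dissipates at least $\pi\dot q^{\,2}$. Such pumps saturate the bound only if they are noiseless and move integer charge [1].
* **Entropy.** Pendry [2] bounded the stationary entropy current of a channel by its energy current. Landauer's bound $Q\ge T\Delta S$ holds for arbitrary interactions [3]. Timpanaro, Santos and Landi [4] added the term $3(\Delta S)^2/\pi L$ for a waveguide of total length $L$ and unit velocity. That term does not involve the duration, and it vanishes for an infinite reservoir.
* **Finite time.** The finite-time Landauer bounds of [5] assume Markovian dynamics, and their corrections vanish as the relaxation rate grows. At strong coupling, Rolandi and Perarnau-Llobet [6] optimized the slowly driven, noninteracting resonant level. They found numerically $Q\simeq T\ln 2+2.579/\tau$, and suggested that a "Planckian" term of this form is general, with a model-dependent constant.
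* **Power.** Whitney [7] showed that static scatterers with $n$ channels on each side deliver a power of at most $0.0321\,\pi^2n(T_h-T_c)^2/h$. He asked how universal this bound is.
* **Field theory.** Bekenstein-type bounds [8] limit entropy linearly in energy times size. The quantum null energy condition has been applied to erasure in holographic models [9]. Its two-dimensional form suggested Theorem 1, but is not used in the proof.

### What is new

Theorem 1 joins the bounds of [1] and [2] into one inequality, with no boundary terms, for every pump of finite duration. It replaces the reservoir length in [4] by the duration. It thereby proves the Planckian bound suggested in [6] for all devices coupled to ballistic channels.

Theorem 2 shows that the constant is exact even for a single bit. Theorem 3 gives the universal counterpart of Whitney's bound. Theorem 4 extends the quantization result of [1] to interacting, nonadiabatic pumps.

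## 2. Setting and results

**Channels.** A ballistic channel, linearized at its Fermi level and unfolded, is a chiral fermion on $\mathbb R$. Position is measured in units of time and energy from the chemical potential, so the one-particle Hamiltonian is $p=-i\partial_x$.

Channel $j$ has temperature $T_j\ge0$. The channels are in the gauge-invariant quasi-free state

$$\omega(a^*(e)a(e'))=\langle e',Fe\rangle,\qquad F=\bigoplus_{j=1}^N f_{T_j}(p),\qquad f_T(p)=\frac1{1+e^{p/T}}.$$

We work in its GNS representation, with cyclic vector $\Omega$. Let $\mathcal A(I)$ be the von Neumann algebra generated by the fields in an interval $I$. For $t,\theta\in\mathbb R^N$, the one-particle unitary $\bigoplus_j e^{it_jp+i\theta_j}$ defines an automorphism $\alpha_{t,\theta}$. It is implemented by $\exp i\sum_j(t_jL_j+\theta_j\hat q_j)$, where $L_j\Omega=\hat q_j\Omega=0$.

**Pumps.** A *pump of duration $\tau$* consists of a device, with separable Hilbert space $\mathcal K$ and initial state $\rho$, and a unitary

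$$U\in\mathcal A([0,\tau])\otimes B(\mathcal K).$$

Any bounded interaction acting for a time $t_0$ on a region of transit time $d$ gives such a $U$, with $\tau=t_0+d$. This follows from the Dyson series in the interaction picture. Strong limits, such as point contacts, are included. So are fermionic devices, by a Jordan–Wigner transformation.

Put $\psi=\omega\otimes\rho$, represented by the vector $\Psi=\Omega\otimes\rho^{1/2}$. The *heat* $Q_j$ and *charge* $q_j$ delivered to channel $j$ are the means of $L_j$ and $\hat q_j$ in $U\Psi$. We assume that these first moments exist, so that

$$\psi\big(U^*\alpha_{t,\theta}(U)\big)=1+i\sum_j(t_jQ_j+\theta_jq_j)+o(|t|+|\theta|).\tag{1}$$

Write $Q=\sum_jQ_j$. The *entropy removed* from the device is $\Delta S=S(\rho)-S(\rho')$, where $\rho'$ is its final state. Both entropies are assumed finite.

**Theorem 1 (finite-time second law).** *For every pump of duration $\tau$ there are numbers $\Theta_j\ge0$ such that*

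$$Q_j=\frac{\pi q_j^2}{\tau}+\frac{\pi\tau}{12}(\Theta_j^2-T_j^2),\qquad \Delta S\le\frac{\pi\tau}6\sum_j(\Theta_j-T_j).\tag{2}$$

*In particular, if all $T_j=T$ and $\Delta S\ge-\pi N\tau T/6$, then*

$$Q\ \ge\ T\Delta S+\frac1\tau\Big(\frac{3(\Delta S)^2}{\pi N}+\pi\sum_jq_j^2\Big).\tag{3}$$

An *$\varepsilon$-eraser* is a pump whose device consists of a maximally mixed qubit and an independent machine. It must leave the qubit in $|0\rangle$ with probability at least $1-\varepsilon$, and return the machine exactly to its initial state. Let $\mathcal Q_{\rm bit}(\tau)$ be the limit as $\varepsilon\to0$ of the infimum of $Q$ over $\varepsilon$-erasers.

**Theorem 2 (exact optimum).** *Let all $T_j=T>0$.*

*(a) Fix $s\in\mathbb R$ and $q\in\mathbb R^N$. As $\tau\to\infty$, the infimum of $Q$ over pumps with $\Delta S=s$ and charges $q$ is*

$$Ts+\frac1\tau\Big(\frac{3s^2}{\pi N}+\pi|q|^2\Big)+o(1/\tau).$$

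*(b) For every $\tau$,*

$$\mathcal Q_{\rm bit}(\tau)\ge T\ln2+\frac{3(\ln2)^2}{\pi N\tau},$$

*and the two sides differ by $o(1/\tau)$.*

The optimal Planckian constant for one channel is therefore $3(\ln2)^2/\pi=0.4588$, to four decimals.

**Theorem 3 (rates and engines).**

*(a) For any $\Theta_j>0$ and any currents $q_j/\tau$, noninteracting pumps attain equality in (2) up to $o(\tau)$.*

*(b) Let $N_h$ channels have temperature $T_h$ and $N_c$ channels have temperature $T_c$, where $T_h>T_c>0$. Every pump with $\rho'=\rho$ has output power*

$$P:=-\frac Q\tau\ \le\ P_{\max}=\frac\pi{12}\,\frac{N_hN_c}{N_h+N_c}(T_h-T_c)^2 .$$

*At power $P>0$ its efficiency is at most*

$$\eta_C\,\frac{2-z}{2-\gamma z\eta_C},\qquad \eta_C=1-\frac{T_c}{T_h},\quad z=1-\sqrt{1-\frac P{P_{\max}}},\quad \gamma=\frac{N_c}{N_h+N_c}.$$

*Both bounds are attained as $\tau\to\infty$.*

For $N_h=N_c=n$ this gives $P_{\max}=\frac1{12}\pi^2n(T_h-T_c)^2/h$. Driven machines can thus exceed Whitney's static bound by a factor of about $2.6$, and interactions give nothing more.

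**Theorem 4 (quantization).** *If $T_j=0$, every pump satisfies*

$$Q_j\ge\frac{\pi q_j^2}{\tau}+\frac{2\sin^2\pi q_j}{\pi^3\tau}.$$

*If $Q_j=\pi q_j^2/\tau$, then $q_j$ is an integer and the delivered charge does not fluctuate.*

By Theorem 2(a), this penalty for fractional charge disappears when $T\tau\to\infty$.

## 3. Proof of Theorem 1

We change coordinates so that all channels appear to have the same temperature. We then follow the pump by a reparametrization of time and a voltage pulse, and apply the ordinary Landauer principle to the combined process. The use of reparametrizations to obtain sharp energy bounds goes back to Flanagan and to Fewster and Hollands [10].

### 3.1 Standard facts

For an increasing diffeomorphism $\varphi$ between intervals, define the unitary $u_\varphi$ by $(u_\varphi e)(\varphi(x))\,\varphi'(x)^{1/2}=e(x)$.

**(F1) KMS condition** [11]. If all $T_j=T>0$ and $L=\sum_jL_j$, then $\|e^{-L/2T}X\Omega\|=\|X^*\Omega\|$ for $X\in\mathcal A(\mathbb R)$.

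**(F2) Thermal states are locally the vacuum.** Put $Y_T(x)=(e^{2\pi Tx}-1)/2\pi T$, with $Y_0(x)=x$. The kernel of $f_T(p)$ is

$$\frac{T}{2i\sinh\pi T(x-y-i0)}=\frac{\sqrt{Y_T'(x)Y_T'(y)}}{2\pi i\,\big(Y_T(x)-Y_T(y)-i0\big)}.$$

Suppose that $Y_{T'}\circ\zeta$ is a positive multiple of $Y_T$ on a bounded interval. Then $u_\zeta$ carries the state at temperature $T$ on that interval to the state at temperature $T'$ on its image. The vector $\Omega$ is separating for local algebras, by the KMS condition or the Reeh–Schlieder theorem. Hence $u_\zeta$ induces a state-preserving isomorphism of the local von Neumann algebras.

**(F3) Reparametrizations and gauge transformations** [10, 12, 13]. Let $\varphi$ be a smooth diffeomorphism of $\mathbb R$ and $\lambda$ a smooth real function, with $\varphi(x)=x$ and $\lambda(x)=0$ for large $|x|$. For one channel at temperature $T\ge0$, the unitary $u_\varphi e^{i\lambda}$ is implemented by an even unitary $V\in\mathcal A(\mathbb R)$ with $V\Omega\in D(L)$. With $h=\varphi^{-1}$, the excess energy density of $V\Omega$ is

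$$\frac{\pi T^2}{12}(h'^2-1)-\frac1{24\pi}\Big(\frac{h'''}{h'}-\frac{3h''^2}{2h'^2}\Big)+\frac{\big((\lambda\circ h)'\big)^2}{4\pi}.$$

The case $T>0$ is the vacuum statement on a half-line, by (F2). Integrate, put $w=1/\varphi'$, and use $\int(1/w-1)=0$. This gives

$$\langle V\Omega,LV\Omega\rangle=\int\Big[\frac{w'^2+(2\pi T)^2(w-1)^2}{48\pi w}+\frac{w\lambda'^2}{4\pi}\Big]dx.\tag{4}$$

### 3.2 A lemma

Below, $L$ is a sum of some of the $L_j$, and $\alpha_t=\mathrm{Ad}\,e^{itL}$.

**Lemma 5.**

*(a) If a real random variable $E$ has integrable negative part and $\mathbb Ee^{itE}=1+ibt+o(t)$, then $\mathbb EE\le b$.*

*(b) Let all $T_j=T>0$ and $L=\sum_jL_j$. If a unitary $W\in\mathcal A(\mathbb R)\otimes B(\mathcal K)$ removes entropy $\Delta S$ and $\psi(W^*\alpha_t(W))=1+ibt+o(t)$, then $T\Delta S\le b$.*

*(c) Let $V\in\mathcal A(\mathbb R)$ be unitary with $V\Omega\in D(L)$, and put $\kappa_t(X)=V^*\alpha_t(VXV^*)V$. If $\psi(U^*\kappa_t(U))=1+ibt+o(t)$, then*

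$$\psi\big((VU)^*\alpha_t(VU)\big)=1+i\big(b+\langle V\Omega,LV\Omega\rangle\big)t+o(t).$$

*Proof.* (a) As $t\to0$,

$$\mathbb E\Big[E\,\frac{\sin^2(tE/2)}{(tE/2)^2}\Big]=\frac2{t^2}\int_0^t\mathbb E\sin(t'E)\,dt'\to b.$$

Apply Fatou's lemma to the positive part and dominated convergence to the negative part.

(b) Let $r_\mu,|\mu\rangle$ and $r'_\nu,|\nu\rangle$ be the eigenvalues and eigenvectors of $\rho$ and $\rho'$. Put $W_{\nu\mu}=\langle\nu|W|\mu\rangle\in\mathcal A(\mathbb R)$. Give $(\mu,\nu,E)$ the law $r_\mu\|1_{dE}(L)W_{\nu\mu}\Omega\|^2$. Then $\mu$ and $\nu$ have laws $r$ and $r'$, and $E$ has the given characteristic function.

For $\Sigma=E/T+\ln r_\mu-\ln r'_\nu$, (F1) gives

$$\mathbb Ee^{-\Sigma}\le\sum_{\mu,\nu}r'_\nu\,\omega(W_{\nu\mu}W_{\nu\mu}^*)=1.$$

So $\Sigma$ and $E$ have integrable negative parts, and Jensen's inequality gives $\mathbb EE\ge T\Delta S$. Now use (a).

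(c) Put $c_t=V^*\alpha_t(V)$. The left side equals

$$\psi(U^*\kappa_t(U)c_t)=\psi(U^*\kappa_t(U))+\big\langle\kappa_t(U)^*U\Psi,\,(c_t-1)\Psi\big\rangle.$$

As $t\to0$, we have $\kappa_t(U)^*U\Psi\to\Psi$ and $(c_t-1)\Omega/t\to iV^*LV\Omega$ in norm. ∎

### 3.3 The proof

Fix numbers $\vartheta_j>0$ and $v_j\in\mathbb R$, and let $I=[0,\tau]$. Steps 1 and 2 are performed in each channel, and we drop the index $j$.

**Step 1: the coordinate.** Near $I$, put

$$z=\zeta(x)=\ln\big(1+2\pi\vartheta\,Y_T(x)\big).$$

Then $Y_{1/2\pi}\circ\zeta=2\pi\vartheta Y_T$. By (F2), $U$ is carried to a unitary $\tilde U$ acting on channels that all have temperature $1/2\pi$. The final state of the device is unchanged.

**Step 2: the second unitary.** Near $\zeta(I)=[0,z_1]$, prescribe

$$w(z)=\frac{\zeta'(x)}{2\pi\vartheta}=\frac T\vartheta+\Big(1-\frac T\vartheta\Big)e^{-z},\qquad\lambda(z)=-vx.\tag{5}$$

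First extend these functions continuously from $[0,z_1]$. Take $w=1$ for $z<0$, take $w=1+Ce^{-z}$ for $z>z_1$, and take $\lambda$ constant on each side. Then $w>0$, and both $w'+w-1$ and $\lambda'$ vanish outside $[0,z_1]$. Inside that interval,

$$w'+w-1=\frac T\vartheta-1,\qquad w\lambda'=-\frac v{2\pi\vartheta},\qquad\frac{dz}w=2\pi\vartheta\,dx.$$

Since $\int w'(w-1)/w=0$, the integral (4) at temperature $1/2\pi$ equals

$$\int\Big[\frac{(w'+w-1)^2}{48\pi}+\frac{(w\lambda')^2}{4\pi}\Big]\frac{dz}w=\frac\tau{2\pi\vartheta}\Big[\frac\pi{12}(\vartheta-T)^2+\frac{v^2}{4\pi}\Big].\tag{6}$$

Now round off the corners just outside $[0,z_1]$, so that (5) holds on a neighbourhood of it, and cut off the exponential tail. This changes (6) by an arbitrarily small amount.

Next add to $1/w$ and to $\lambda'$ suitable multiples of $R^{-1}\chi(z/R)$, where $\chi$ is a bump on $[1,2]$. This arranges that $\int(1/w-1)=0$ and that $\lambda$ has compact support, at a cost $O(1/R)$. Then (F3), with $\varphi'=1/w$, provides a unitary $V_j$ whose energy is arbitrarily close to (6).

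**Step 3: Landauer's principle.** Let $V=\prod_jV_j$ and $L=\sum_jL_j$. By (5), near $I$ we have $\varphi_j(\zeta_j(x))=2\pi\vartheta_jx+\text{const}$, and the gauge factor is $e^{-iv_jx}$. So for small $t$, in the original coordinate, $\kappa_t$ acts on test functions supported in $I$ as

$$\bigoplus_j\exp\big(it(p-v_j)/2\pi\vartheta_j\big).$$

Normal homomorphisms that agree on generators are equal. Hence (1) gives

$$\psi(\tilde U^*\kappa_t(\tilde U))=1+it\sum_j\frac{Q_j-v_jq_j}{2\pi\vartheta_j}+o(t).$$

The unitary $V\tilde U$ removes the same entropy as $U$. Lemma 5(c), followed by Lemma 5(b) at temperature $1/2\pi$, yields

$$\Delta S\le\sum_j\frac1{\vartheta_j}\Big[Q_j-v_jq_j+\frac{\tau v_j^2}{4\pi}+\frac{\pi\tau}{12}(\vartheta_j-T_j)^2\Big].$$

**Step 4: optimization.** Take $v_j=2\pi q_j/\tau$, and define the real number $\Theta_j^2$ by the first formula in (2). Then

$$\Delta S\le\frac{\pi\tau}{12}\sum_j\Big(\frac{\Theta_j^2}{\vartheta_j}+\vartheta_j-2T_j\Big).$$

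Letting one $\vartheta_j$ tend to $0$ shows that $\Theta_j^2\ge0$. Letting each $\vartheta_j$ tend to $\Theta_j$ proves (2).

For (3), put $s_j=\frac{\pi\tau}6(\Theta_j-T)$ and $s=\sum_js_j\ge\Delta S$. Then

$$Q-\frac\pi\tau|q|^2=Ts+\frac3{\pi\tau}\sum_js_j^2\ \ge\ Ts+\frac{3s^2}{\pi N\tau}.$$

The last expression increases with $s$ for $s\ge-\pi N\tau T/6$. ∎

## 4. Proof of Theorem 4

Drop the index $j$. Let $P_\pm$ project onto $\pm p>0$, and let $G$ be the final one-particle density matrix of the channel. Bilinears in the fields outside $I$ commute with $U$. So $G$ and $P_-$ have the same compression to the complement of $I$.

Put $v=2\pi q/\tau$. Let $\lambda_0$ be the continuous function that equals $-vx$ on $I$ and is constant on each side. As in Step 2, there are $\lambda\in C_c^\infty$, equal to $-vx$ near $I$, with $\lambda\to\lambda_0$ pointwise and $\int\lambda'^2\to v^2\tau$. Let $V$ implement $e^{i\lambda}$, and put $G_\lambda=e^{i\lambda}Ge^{-i\lambda}$.

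At zero temperature, $L\ge0$ is the energy of particles and holes. Lemma 5(c), Lemma 5(a) and (4) bound its mean in $VU\Psi$:

$$\operatorname{tr}|p|^{1/2}\big[P_+G_\lambda P_++P_-(1-G_\lambda)P_-\big]|p|^{1/2}\le Q-vq+\frac1{4\pi}\int\lambda'^2.$$

The bracket dominates $(G_\lambda-P_-)^2$, because $G_\lambda^2\le G_\lambda$. Put $D=G_{\lambda_0}-P_-$. Lower semicontinuity gives

$$Q-\frac{\pi q^2}\tau\ \ge\ \big\||p|^{1/2}D\big\|_{\rm HS}^2=\frac1\pi\int_0^\infty\big\|(e^{ihp}-1)D\big\|_{\rm HS}^2\,\frac{dh}{h^2}.$$

For $x,y\notin I$, the kernel $D(x,y)$ vanishes when $x$ and $y$ lie on the same side of $I$. On opposite sides it has modulus $|\sin\pi q|/\pi|x-y|$.

For $h>\tau$, integrate $|D(x+h,y)-D(x,y)|^2$ over $\tau-h<x<0$ and $y\notin I$. Only one of the two terms contributes at each point, and the result is $2\pi^{-2}\sin^2(\pi q)\ln(h/\tau)$. Since $\int_\tau^\infty h^{-2}\ln(h/\tau)\,dh=1/\tau$, the inequality follows.

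If $Q=\pi q^2/\tau$, then $D=0$, so $G$ is a projection. The final state of the channel is then the pure gauge-invariant quasi-free state determined by $G$. It is normal in the Fock representation, so it is given by an eigenvector of $\hat q$. ∎

## 5. Wave packets, and proof of Theorem 3

Fix $\delta>0$ and a real $g\in C_c^\infty(0,1+\delta)$ with $\sum_{n\in\mathbb Z}g(x+n)^2=1$. Put $\ell=\tau/(1+\delta)$, and in each channel define

$$e_k(x)=\ell^{-1/2}g(x/\ell)e^{ip_kx},\qquad p_k=2\pi k/\ell,\qquad r_k=(p-p_k)e_k.$$

The periodizations of $g^2$ and $gg'$ are $1$ and $0$. So the $e_k$ are orthonormal, and every $r_k$ is orthogonal to every $e_l$. Also $\|r_k\|=\|g'\|_2/\ell$. Write $a_k=a(e_k)$ and $n_k=a_k^*a_k$.

For $T>0$ we have

$$\langle e_l,Fe_k\rangle=f_T(p_k)\delta_{kl}+O(\ell^{-2}),\qquad|\langle e_l,Fr_k\rangle|\le\frac{\|g'\|_2^2}{4T\ell^2}.\tag{7}$$

The first estimate is Taylor's formula for $f_T$ at $p_k$, whose linear term drops out. For the second, replace $F$ by $F-f_T(p_l)$ and use $|f_T'|\le1/4T$. At $T=0$, Chebyshev's inequality gives $\omega(n_k)=1_{k<0}+O((1+k^2)^{-1})$.

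Call a pump *finite* if its device is finite-dimensional and $U$ involves only finitely many $a_k$. On those modes, $p$ agrees with the finite-rank operator

$$\sum_k\big(p_k|e_k\rangle\langle e_k|+|r_k\rangle\langle e_k|+|e_k\rangle\langle r_k|\big).$$

Write $\Delta X=\psi(U^*XU-X)$. Differentiating (1) then gives, in each channel,

$$q=\sum_k\Delta n_k,\qquad Q=\sum_kp_k\,\Delta n_k+2\operatorname{Re}\sum_k\Delta\big(a^*(r_k)a_k\big).\tag{8}$$

We call the last term the *leak*.

**Proof of 3(a).** Let $v_j/2\pi$ be the desired currents, and use the modes with $|p_k|\le\Lambda$. Swap each with an independent device mode of mean occupation $f_{\Theta_j}(p_k-v_j)$.

There are $O(\ell)$ modes, so the leak is $O(1)$. By subadditivity, $S(\rho')\le\sum h_2(\omega(n_k))$, where $h_2$ is the binary entropy. Let $\ell\to\infty$, then $\Lambda\to\infty$ and $\delta\to0$. The sums, divided by $\tau$, become the integrals

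$$\int\big[f_\Theta(p-v)-f_T(p)\big]\frac{dp}{2\pi}=\frac v{2\pi},\qquad \int h_2(f_T(p))\frac{dp}{2\pi}=\frac{\pi T}6,$$

$$\int p\,\big[f_\Theta(p-v)-f_T(p)\big]\frac{dp}{2\pi}=\frac{v^2}{4\pi}+\frac\pi{12}(\Theta^2-T^2).$$

This gives the stated currents and heat currents, and $\liminf\Delta S/\tau\ge\frac\pi6\sum_j(\Theta_j-T_j)$. Theorem 1 gives the reverse inequality.

**Proof of 3(b).** By (2),

$$\sum_j\Theta_j\ge\sum_jT_j,\qquad P\le\frac\pi{12}\sum_j(T_j^2-\Theta_j^2).$$

The Cauchy–Schwarz inequality gives $P\le P_{\max}$.

Let $\Theta_h$ and $\Theta_c$ be the root mean squares of the $\Theta_j$ on the two sides. Write $\Theta_c=T_c+(1-\gamma)z'(T_h-T_c)$. Then $\Theta_h\ge T_h-\gamma z'(T_h-T_c)$. If $z'\le1$, substitution gives $P\le P_{\max}(2z'-z'^2)$. So $z'\ge z$ in every case.

The heat current into the cold side is at least $\frac\pi{12}N_c(\Theta_c^2-T_c^2)$. It is therefore at least the value $J_c$ of this expression at $z'=z$. The efficiency is at most $P/(P+J_c)$, which is the stated bound.

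For attainment, we realize any $\Theta_j>0$ with $\sum\Theta_j=\sum T_j$, at zero current, with no device at all. Give each mode $(j,k)$ with $|p_k|\le\Lambda$ two labels, $y=p_k/T_j$ and $y'=p_k/\Theta_j$. For some $c>0$ and all $|Y|\le c\Lambda$, the number of modes with $y\le Y$ and the number with $y'\le Y$ both equal

$$\frac\ell{2\pi}\Big(N\Lambda+Y\sum_jT_j\Big)+O(1).$$

Permute the modes, sending the one with the $i$-th smallest $y$ to the one with the $i$-th smallest $y'$. Every mode then ends with occupation $f_{\Theta_j}(p_k)+O(1/\ell)+O(e^{-c\Lambda/3})$. Conclude from (8), with the same limits as in (a). ∎

## 6. Proof of Theorem 2(a)

The lower bound is (3). For the upper bound the leak must be $o(1/\tau)$, which needs a more careful construction. We move $m$ fermions at a time. The total occupation of a block of modes then relaxes at a rate $\Gamma$, while each single mode is disturbed only at a rate of order $\Gamma/m$. Collective effects were used to reduce dissipation in a different, Markovian setting in [14].

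By scaling, take $T=1$ and write $f=f_1$. We treat one channel. For $N$ channels, run the construction in each with $s/N$ in place of $s$; all the estimates below add.

Fix $\delta,\Lambda,\Gamma>0$, an even integer $m$, and then a large integer $M$. Terms $O(\ell^{-j})$ may depend on these parameters, but are uniform in everything else. Put

$$\phi(p)=\frac{6s}\pi\,p+2\pi q.$$

### 6.1 The pump

Divide the modes with $|p_k|\le\Lambda$ into blocks of $M$ consecutive modes, ignoring any remainder. In a block $B$, choose one of its momenta $p_B$, and for $0\le t\le1$ put

$$x=f(p_B),\qquad\epsilon=\phi(p_B)/\ell,\qquad x_k(t)=f(p_k-t\epsilon).$$

The parameter $t$ only orders the factors of $U$.

For each $J\subset B$ with $|J|=m$, let $A_J=\prod_{k\in J}a_k$ and

$$\gamma_J^-=\frac c{\prod_{k\in J}x_k(t)},\qquad\gamma_J^+=\frac c{\prod_{k\in J}(1-x_k(t))},\qquad c=\frac{\Gamma x(1-x)}{m\binom{M-1}{m-1}}.$$

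Divide $[0,1]$ into steps of length $dt$. For each step, block and subset $J$, take a fresh device qubit whose states $0$ and $1$ have probabilities proportional to $\gamma_J^-$ and $\gamma_J^+$. Apply

$$\exp\Big[i\sqrt{(\gamma_J^-+\gamma_J^+)\,dt}\,\big(A_J\otimes|1\rangle\langle0|+A_J^*\otimes|0\rangle\langle1|\big)\Big].$$

The ordered product of these unitaries is a finite pump. As $dt\to0$, its action on channel observables converges to the evolution generated in each block by

$$\mathcal L_t=\sum_J\big(\gamma_J^-\mathcal D_{A_J}+\gamma_J^+\mathcal D_{A_J^*}\big),\qquad\mathcal D_A(X)=A^*XA-\tfrac12\{A^*A,X\}.$$

This follows by expanding each factor to second order on the finite-dimensional algebra generated by the $a_k$ and $a(r_k)$. We take $dt$ so small that all discretization errors below are $o(1/\ell)$.

The $A_J$ are even, so they commute with the other blocks and with every $a(r_k)$. The blocks can therefore be analysed separately.

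On functions of the $n_k$, the operator $\mathcal L_t$ generates a Markov chain. This chain is reversible for the product state $\mathsf P_t$ with occupations $x_k(t)$. Let $\mathcal L$ and $\mathsf P$ be the generator and state obtained by replacing every $x_k(t)$ by $x$. Then $\mathcal L_t=\mathcal L+O(1/\ell)$ and $\mathsf P_t=\mathsf P+O(1/\ell)$. By (7), the block starts in the state $\mathsf P_0+O(\ell^{-2})$.

### 6.2 Two relaxation rates

Put $Z=\sum_{k\in B}(n_k-x)$ and $\|X\|_{\mathsf P}^2=\mathsf P(X^*X+XX^*)$. By the Kadison–Schwarz inequality, $e^{t\mathcal L}$ is a contraction in this norm.

**Lemma 6.** *Uniformly in $|p_B|\le\Lambda$, the norm $\|\mathcal LZ+\Gamma Z\|_{\mathsf P}$ stays bounded as $M\to\infty$, and $\|\mathcal La_k\|_{\mathsf P}\le\Gamma/m$ for large $M$.*

*Proof.* With $z_k=n_k-x$,

$$\mathcal LZ=mc\sum_J\Big[\prod_{k\in J}\Big(1-\frac{z_k}{1-x}\Big)-\prod_{k\in J}\Big(1+\frac{z_k}x\Big)\Big].$$

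Expand in monomials in the $z_k$, which are mutually orthogonal. The constant term vanishes and the linear term is $-\Gamma Z$. In degree $j\ge2$ there are at most $M^j$ monomials, each with coefficient $O(M^{1-j})$. Their total squared norm is $O(M^{2-j})$, which is bounded.

Subsets $J$ that do not contain $k$ contribute nothing to $\mathcal La_k$. For $k\in J$ we have $a_kA_J=A_Ja_k=0$. Hence $\mathcal La_k=-\frac12a_kD_k$, where

$$D_k=c\sum_{J\ni k}\Big[\frac1x\prod_{l\in J\setminus k}\frac{n_l}x+\frac1{1-x}\prod_{l\in J\setminus k}\frac{1-n_l}{1-x}\Big].$$

The same expansion shows that $D_k$ has mean $\Gamma/m$ and variance $O(1/M)$. Finally, $\|a_kD_k\|_{\mathsf P}^2=\mathsf P(D_k^2)$. ∎

### 6.3 Estimates for one block

**Response.** Let $\nu(t)$ be the change in the mean of $Z$ up to $t$. We have $\dot{\mathsf P}_t=\epsilon Z\,\mathsf P+O(\ell^{-2})$, and $\mathsf P_t$ is stationary for $\mathcal L_t$. Duhamel's formula for the difference between the true law and $\mathsf P_t$ gives $\Delta n_k=O(1/\ell)$ and

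$$\nu(t)=\epsilon\int_0^t\mathsf P\big(Z^2-Z\,e^{t'\mathcal L}Z\big)\,dt'+O(\ell^{-2}).$$

By Lemma 6 and contractivity, $\|e^{t'\mathcal L}Z-e^{-\Gamma t'}Z\|_{\mathsf P}$ is bounded in $M$. On the other hand, $\mathsf P(Z^2)=Mx(1-x)$. So for large $M$,

$$\nu(t)=\epsilon Mx(1-x)\big(t-b(t)\big)+O(\ell^{-2}),\qquad|b(t)|\le2/\Gamma.\tag{9}$$

**Entropy.** Klein's inequality gives $\Delta S\ge\operatorname{tr}(\rho'-\rho)\ln\rho$, and the right side is a sum over the device qubits. The factor of $U$ labelled by $J$ conserves $n_k+|1\rangle\langle1|$ for each $k\in J$. Moreover $\ln(\gamma_J^-/\gamma_J^+)=\sum_{k\in J}(p_k-t\epsilon)$. The block's contribution to this lower bound is therefore

$$\sum_{k\in B}p_k\,\Delta n_k-\epsilon\int_0^1t\,d\nu(t).\tag{10}$$

**Leak.** Let $X_k$ be the change of $a_k$ under the evolution. It is an odd element of the block algebra, and $\Delta(a^*(r_k)a_k)=\omega(a^*(r_k)X_k)$. By Wick's theorem,

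$$\omega(a^*(r_k)X_k)=\sum_{l\in B}\langle e_l,Fr_k\rangle\,\omega(\{a_l^*,X_k\}).$$

Up to $O(1/\ell)$, the last factor is $\mathsf P(\{a_l^*,(e^{\mathcal L}-1)a_k\})$. This vanishes for $l\ne k$, because $\mathcal L$ and $\mathsf P$ are invariant under separate phase rotations of the modes. For $l=k$, its modulus is at most $\|a_k\|_{\mathsf P}\|\mathcal La_k\|_{\mathsf P}\le\Gamma/m$. By (7), the leak of the block has modulus at most

$$\frac{M\|g'\|_2^2\,\Gamma}{2m\,\ell^2}+O(\ell^{-3}).\tag{11}$$

### 6.4 Summation

There are $O(\ell)$ blocks, and $(2\pi M/\ell)\sum_B$ is a Riemann sum over $[-\Lambda,\Lambda]$. The terms $\sum p_k\Delta n_k$ cancel between (8) and (10). Using $\int_0^1t\,d\nu=\nu(1)-\int_0^1\nu\,dt$, together with (9) and (11), we get

$$\limsup_{\ell\to\infty}\ \ell\,(Q-\Delta S)\le\frac{1+8/\Gamma}{4\pi}\int\phi^2f(1-f)\,dp+\frac{\Lambda\|g'\|_2^2\,\Gamma}{2\pi m}.\tag{12}$$

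The function $f(1-f)$ is an even probability density with variance $\pi^2/3$. Hence

$$\frac1{4\pi}\int\phi^2f(1-f)=\frac{3s^2}\pi+\pi q^2,\qquad\frac1{2\pi}\int\phi f(1-f)=q,\qquad\frac1{2\pi}\int p\,\phi f(1-f)=s.$$

Each block delivers charge $\nu(1)$ and heat $p_B\nu(1)+O(\ell^{-2})$. By (9), the total charge and heat approach $q$ and $s$, up to errors that vanish as $\Lambda,\Gamma\to\infty$. Since $0\le Q-\Delta S=O(1/\ell)$, the entropy $\Delta S$ also approaches $s$.

Choose $\delta$ small, then $\Lambda$ and $\Gamma$ large, then $m$, then $M$. A diagonal argument gives finite pumps whose entropy and charge tend to $(s,q)$ as $\tau\to\infty$, and which satisfy

$$\limsup\ \tau(Q-\Delta S)\le\frac{3s^2}\pi+\pi q^2.$$

It remains to reach $(s,q)$ exactly. A direct sum of pumps, with device state $\bigoplus_i\lambda_i\rho_i$, averages $\Delta S$, the charges and the heats with weights $\lambda_i$. Apply the construction at the vertices of a small simplex around $(s,q)$. For large $\tau$, the convex hull of the values obtained contains $(s,q)$. Shrinking the simplex completes the proof. ∎

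## 7. Proof of Theorem 2(b)

By subadditivity, an $\varepsilon$-eraser with $\varepsilon\le\frac12$ has $\Delta S\ge\ln2-h_2(\varepsilon)$. So (3) gives the lower bound.

For the upper bound, fix $\tau$ and a finite pump from Section 6 with $\Delta S=\ln2$ and heat $Q$. For any $\varepsilon>0$ we convert it into an $\varepsilon$-eraser with heat at most $Q+\varepsilon$.

Call a qubit *mixed* if it is maximally mixed, and *blank* if it is in $|0\rangle$. Embed the device in $b$ qubits, including one idle qubit of each kind. Then $S(\rho)=H\ln2$ with $2\le H\le b-1$. Unitaries acting on the device alone deliver no heat.

**Compression.** Fix $0<\eta<1/4$. For large $K$, some unitary maps $\rho^{\otimes K}$, with exponentially small error in trace norm, to a product of three parts:

* $\lfloor K(H-\eta)\rfloor$ mixed qubits;
* a state of at most $2\eta K$ garbage qubits;
* blank qubits.

To see this, take the type classes of eigenvectors whose entropy is within $\eta/2$ bits of $H$. Split each into groups of size $2^{\lfloor K(H-\eta)\rfloor}$. Store the group in the garbage, and the position within the group in the mixed qubits. The remaining strings have exponentially small probability. The same statement holds for $\rho'$, with $H-1$ in place of $H$.

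**A batch.** Prepare the garbage state, with a purification, from blanks. Undo the compression of $\rho^{\otimes K}$. In $K$ rounds, each with fresh channels, apply the pump to the $K$ copies. Then compress $\rho'^{\otimes K}$.

Up to exponentially small error, the net effect is to turn $K$ mixed qubits into at least $(1-4\eta)K$ blanks and some garbage, which is never used again. A batch needs a stock of at most $(b+1)K$ qubits of each kind.

**A program.** Start with a register of $R=K^3+2(b+1)K$ mixed qubits. First make $(b+1)K$ blanks, one per round, using the pump

$$\exp\Big[\frac{i\pi}2\big(a_Ka_{K+1}\otimes|1\rangle\langle0|+\text{h.c.}\big)\Big].$$

It fails only if mode $K$ or $K+1$ is occupied. By Chebyshev's inequality this has probability $O(K^{-2})$. By (8), its heat is $O(K)$.

Then run $K^2$ batches, and add idle rounds to make $R$ rounds in all. The accumulated error is $O(1/K)$. The heat of a finite pump is a bounded affine function of the device state. So the average heat per round is $Q+O(1/K)$, and the average final probability that a register qubit is not in $|0\rangle$ is at most $4\eta+O(1/K)$.

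**An exactly cyclic machine.** We use the counter construction from the theory of catalysis [15]. The machine consists of a counter $r\in\mathbb Z_R$, the register, and a buffer of $R$ qubits. In one use it does the following:

1. It applies round $r$ of the program to the register.
2. It swaps the input qubit with buffer qubit $r$.
3. It advances the counter, and swaps register and buffer if the counter returns to $0$.

Let $\sigma_0$ be the product of a mixed register and a buffer in the output state of the program. With mixed inputs, the successive states $\sigma_r$ of register and buffer satisfy $\sigma_R=\sigma_0$ exactly. So the state $R^{-1}\sum_r|r\rangle\langle r|\otimes\sigma_r$ is invariant under one use.

One use is a single pump of duration $\tau$. In this invariant state, its heat and error are the two averages above. Take $\eta$ small and $K$ large. ∎

## 8. Scope

The channels have linear dispersion and start uncorrelated with the device. No conservation law or limit on complexity is imposed on the device.

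The optimal pumps need not be spatially large. One can split $[0,\tau]$ into $n$ equal pieces and apply Section 6, with $(s/n,q/n)$, to each piece as it passes the scatterer. The leading cost is unchanged, so a transit time $o(\tau)$ suffices. We do not claim that a strictly pointlike contact attains the constant in Theorem 2. Nor do we claim that an undriven conductor attains $P_{\max}$.

The proof of Theorem 1 uses only (F1)–(F3). It therefore applies to any chiral conformal channel for which these facts hold with the two terms of (4) multiplied by a central charge $c$ and a level $\nu$. In (2), the factors $\pi\tau/12$ and $\pi\tau/6$ are then multiplied by $c$, and $\pi q^2/\tau$ is divided by $\nu$.
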